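\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{{\rm K}}
\newcommand{\Kpe}{\K_{\rm Pe}^{(\tau)}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{Supp}
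\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Large Complex Correlated Wishart Matrices:\\
A Short Proof of the Pearcey Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hachem, Hardy and Najim proved that the eigenvalues of a large complex correlated Wishart matrix are governed by the Pearcey kernel near a regular cusp point of the limiting spectrum. We give a short proof of their theorem under the same assumptions. It rests on one observation: once the critical point is rescaled to $1$, the curve $\re(z-1/z-2\log z)=0$ provides both integration contours, whatever the population covariance matrix. An algebraic identity bounds the phase globally on these contours, and the theorem follows by dominated convergence.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

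The limiting spectrum of a large sample covariance matrix, described by Mar\v cenko and Pastur \cite{MP} and by Silverstein and Choi \cite{SC}, may consist of several intervals. When two of them touch, the density vanishes at an interior point of its support, called a cusp point. The local statistics expected there are those of the Pearcey kernel, which Br\'ezin and Hikami \cite{BH} found for the GUE with an external source; see also \cite{TW}. For additive models this is now known in great generality \cite{CP,EKS,NV,EHR}.

For complex Wishart matrices whose population covariance has two distinct eigenvalues, a Riemann--Hilbert approach was developed by Mo \cite{Mo}, who pointed out the Pearcey transition. For a general population covariance, the Pearcey limit is the main theorem of Hachem, Hardy and Najim \cite[Theorem 5]{HHN}. Theirs is the only proof we know in this generality. It starts from a double contour integral for the correlation kernel \cite{BBP,On}, and the difficulty is to find contours which pass through the critical point and on which the phase is controlled, although the poles of the integrand are essentially arbitrary. For the largest eigenvalue, all the poles lie on one side of the critical point, and explicit contours were given in \cite{BBP,EK,On}. At a cusp there are poles on both sides. The contours of \cite{HHN} are obtained by an existence argument, which determines the topology of the level sets of the limiting phase by means of the maximum principle for subharmonic functions and of three lemmas from \cite{HHN-edges}. The integral is then cut into local and residual pieces, which are estimated separately.

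The purpose of this note is to show that the contours can simply be written down. After a dilation that sends the critical point to $1$, the derivative of the phase takes the form
\[
f_N'(z)=\eps_N\Big(1-\frac1z\Big)+\Phi'(z)H_N(z),\qquad \Phi(z)=z-\frac1z-2\log z ,
\]
where $\eps_N$ is small and $H_N$ maps the upper half-plane into itself. Along a curve on which $\re\Phi$ is constant, the real part of $\Phi' H_N\,\dd z$ involves only $\im H_N$, whose sign is known. The set $\{\re\Phi=0\}$ consists of the unit circle and of the curve
\[
z=e^{s+i\theta},\qquad \cos\theta=\frac{s}{\sinh s}\, .
\]
The circle is an ascent contour and the curve is a descent contour. This gives quartic bounds on the whole contours at finite $N$. We therefore need neither the limiting phase, nor the topology of its level sets, nor a splitting of the integral into local and residual parts.

We have not found this choice of contours in the literature. The other ingredients are not new. The setting, the scaling and the phase function are those of \cite{HHN}, and the dilation by the critical point appears in El Karoui's computations \cite{EK}. Letting the two contours meet at the critical point, where the singularity is integrable, is a standard device; see for instance the form of the Pearcey kernel in \cite{NV}. No result of \cite{HHN} or \cite{HHN-edges} is used. We quote only the classical facts recalled in Section \ref{sec:limit} and the finite-$N$ formula \eqref{KN}, which are needed to state the theorem. The other results of \cite{HHN}, on the shape of the density and on the hard edge, are not discussed here.

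Section \ref{sec:statement} contains the statements. The scaling parameters are constructed in Section \ref{sec:parameters}, and the theorem is proved in Section \ref{sec:proof}.

\section{Statement of the main result}
\label{sec:statement}

\subsection{The matrix model and assumptions}

Let $\mathbf X_N$ be an $N\times n$ random matrix and $\mathbf\Sigma_N$ a deterministic $n\times n$ positive definite Hermitian matrix, with eigenvalues $\lambda_1\le\cdots\le\lambda_n$. We study
\[
\mathbf M_N=\frac1N\,\mathbf X_N\mathbf\Sigma_N\mathbf X_N^*
\]
when $N\to\infty$ and $n/N\to\gamma\in(0,\infty)$. The following two assumptions are in force throughout.

\begin{assumption}
The matrix $\mathbf X_N$ has independent standard complex Gaussian entries.
\end{assumption}

\begin{assumption}
\label{ass:nu}
We have $\liminf_N\lambda_1>0$ and $\sup_N\lambda_n<\infty$, and the measures $\nu_N=\frac1n\sum_{j=1}^n\delta_{\lambda_j}$ have a weak limit $\nu$.
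\end{assumption}

\subsection{Limiting eigenvalue distribution}
\label{sec:limit}

Write $\C_+=\{z:\im z>0\}$. By \cite{MP}, the spectral measure of $\mathbf M_N$ converges to a probability measure $\mu$ on $[0,\infty)$ whose transform $m(z)=\int(z-x)^{-1}\mu(\dd x)$ satisfies
\begin{equation}
\label{MP}
m(z)\left(z-\gamma\int\frac{\lambda}{1-\lambda m(z)}\,\nu(\dd\lambda)\right)=1,\qquad z\in\C_+ .
\end{equation}
By \cite{SC}, the function $m$ extends continuously to $\C_+\cup(\R\setminus\{0\})$, and $\mu$ has the density $\rho(x)=-\frac1\pi\im m(x)$ on $(0,\infty)$. We set
\[
g(z)=\frac1z+\gamma\int\frac{\lambda}{1-\lambda z}\,\nu(\dd\lambda),\qquad
g_N(z)=\frac1z+\frac1N\sum_{j=1}^n\frac{\lambda_j}{1-\lambda_jz}\, ,
\]
so that \eqref{MP} reads $g(m(z))=z$.

\subsection{The Pearcey kernel and fluctuations near a cusp point}

\subsubsection{The correlation kernel and the Pearcey kernel}

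By \cite{BBP,On}, the $\min(n,N)$ non-zero eigenvalues $(x_i)$ of $\mathbf M_N$ form a determinantal point process on $(0,\infty)$ with kernel
\begin{equation}
\label{KN}
\K_N(x,y)=\frac{N}{(2i\pi)^2}\oint_\Theta\dd w\oint_\Gamma\dd z\,
\frac{e^{-Nx(z-q)+Ny(w-q)}}{w-z}\Big(\frac zw\Big)^N\prod_{j=1}^n\frac{1-\lambda_jw}{1-\lambda_jz}\, .
\end{equation}
Here $\Gamma$ surrounds the points $1/\lambda_j$, the contour $\Theta$ surrounds the origin, and each lies outside the other. Closed contours are always oriented counterclockwise. The real parameter $q$ only conjugates the kernel and does not affect the process.

Let $\Sigma^+$ be the path that comes from $e^{i\pi/4}\infty$ to $e^{i\pi/4}$ along a ray, follows the unit circle through $1$ to $e^{-i\pi/4}$, and leaves along a ray to $e^{-i\pi/4}\infty$. Let $\Sigma$ be the union of $\Sigma^+$ and of its image under $u\mapsto-u$. For $\tau\in\R$, the \textbf{Pearcey kernel} is
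\begin{equation}
\label{Pe}
\Kpe(x,y)=\frac1{(2i\pi)^2}\int_{-i\infty}^{i\infty}\dd v\int_\Sigma\dd u\,
\frac{e^{xu-yv+P(u)-P(v)}}{v-u}\, ,\qquad P(u)=\frac{u^4}4-\frac{\tau u^2}2\, .
\end{equation}
The substitution $(u,v)\mapsto(-u,-v)$ preserves the orientation of $\Sigma$ and reverses that of $i\R$, whence $\Kpe(-x,-y)=\Kpe(x,y)$.

\subsubsection{The regularity condition}

\begin{definition}[\cite{HHN}]
A \textbf{cusp point} is a point $\fa$ of the interior of $\supp(\rho)$ at which $\rho(\fa)=0$. Thus $\fa>0$, and $\fc=m(\fa)$ is real. The cusp point is \textbf{regular} if
\begin{equation}
\label{RC}
\liminf_{N\to\infty}\ \min_{1\le j\le n}\big|\fc-\lambda_j^{-1}\big|>0 .
\end{equation}
\end{definition}

The next proposition supplies the parameters that enter the theorem. It corresponds to parts of \cite[Propositions 1 and 4]{HHN}.

\begin{proposition}
\label{prop:cN}
Let $\fa$ be a regular cusp point. Then $\fc>0$, the function $g$ is holomorphic near $\fc$, and
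\[
g(\fc)=\fa,\qquad g'(\fc)=g''(\fc)=0,\qquad g^{(3)}(\fc)>0 .
\]
There is a real sequence $\fc_N\to\fc$, unique up to finitely many terms, such that $g_N''(\fc_N)=0$ for large $N$. It satisfies $g_N^{(k)}(\fc_N)\to g^{(k)}(\fc)$ for every $k\ge0$.
\end{proposition}

\subsubsection{Fluctuations around a cusp point}

As in the proof given in \cite{HHN}, we take $q=\fc_N$ in \eqref{KN}.

\begin{theorem}[Hachem, Hardy and Najim]
\label{th:main}
Let $\fa$ be a regular cusp point, and suppose that $\sqrt N\,g_N'(\fc_N)\to\kappa$ for some $\kappa\in\R$. Put
\[
\fa_N=g_N(\fc_N),\qquad \sigma_N=\bigg(\frac6{g_N^{(3)}(\fc_N)}\bigg)^{1/4},\qquad
\tau=-\kappa\bigg(\frac6{g^{(3)}(\fc)}\bigg)^{1/2}.
\]
Then, uniformly for $x,y$ in compact subsets of $\R$,
\[
\widetilde\K_N(x,y):=\frac1{N^{3/4}\sigma_N}\,\K_N\Big(\fa_N+\frac{x}{N^{3/4}\sigma_N},\,\fa_N+\frac{y}{N^{3/4}\sigma_N}\Big)
\xrightarrow[N\to\infty]{}\Kpe(x,y).
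\]
\end{theorem}

By Hadamard's inequality one can pass to the limit term by term in the Fredholm series, which gives the usual consequence.

\begin{corollary}
In the setting of Theorem \ref{th:main}, the probability that a compact interval $J$ contains none of the points $N^{3/4}\sigma_N(x_i-\fa_N)$ tends to $\det(I-\Kpe)_{L^2(J)}$.
\end{corollary}

\section{The scaling parameters: Proof of Proposition \ref{prop:cN}}
\label{sec:parameters}

The normal family argument below is the one sketched in \cite{HHN}, and the identity for $g^{(3)}(\fc)$ is a variant of a computation made there.

\begin{proof}
By \eqref{RC} and Assumption \ref{ass:nu}, there is a disc centred at $\fc$ on which the functions $\int\lambda(1-\lambda z)^{-1}\nu_N(\dd\lambda)$ are, for large $N$, holomorphic and uniformly bounded, and converge pointwise to the same integral against $\nu$. By continuity, \eqref{MP} then holds for real $z$ near $\fa$. Hence $\fc\ne0$, and $g(m(x))=x$ for real $x$ near $\fa$. By Vitali's theorem, $g_N\to g$ uniformly near $\fc$, together with all derivatives.

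Suppose that $g-\fa$ vanishes at $\fc$ to order $k\in\{1,2\}$. By Rouch\'e's theorem, for $x$ close to $\fa$ the equation $g(z)=x$ has exactly $k$ roots in a small fixed disc around $\fc$. If $x-\fa$ has the sign of $g^{(k)}(\fc)$, the intermediate value theorem produces $k$ real roots in this disc. As $m(x)$ is one of the roots, it is real. So $\rho$ vanishes on an interval with endpoint $\fa$, which is impossible at an interior point of the support. Therefore $g'(\fc)=g''(\fc)=0$.

With $b=b(\lambda)=\fc\lambda/(\fc\lambda-1)$, we have
\[
\frac{(-\fc)^{k+1}}{k!}\,g^{(k)}(\fc)=\gamma\int b^{k+1}\,\dd\nu-1 .
\]
Thus $\gamma\int b^2\dd\nu=\gamma\int b^3\dd\nu=1$. This rules out $\fc<0$, for which $0<b<1$. Since $b\notin\{0,1\}$, it also gives
\[
\frac{\fc^4}6\,g^{(3)}(\fc)=\gamma\int b^2(b-1)^2\,\dd\nu>0 .
\]
Consequently, on any small enough interval centred at $\fc$ and for large $N$, the function $g_N''$ is strictly increasing and changes sign. Its unique zero there is $\fc_N$, and the remaining claims follow from the uniform convergence of $g_N^{(k)}$.
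\end{proof}

\section{Fluctuations around a cusp point: Proof of Theorem \ref{th:main}}
\label{sec:proof}

Throughout this section $N$ is large and $x,y$ range over a fixed compact set. The letters $C$ and $\delta$ denote positive constants, independent of $N$, $x$ and $y$, which may change from line to line.

\subsection{Preparation}

We rescale so that the critical point is $1$. Put
\[
\ell_j=\fc_N\lambda_j,\qquad A_N=\fa_N\fc_N,\qquad \eps_N=\fc_N^2\,g_N'(\fc_N),\qquad \eta_N=N^{1/4}\,\fc_N/\sigma_N .
\]
By the assumptions and Proposition \ref{prop:cN},
\begin{equation}
\label{basic}
\delta\le\ell_j\le C,\qquad |\ell_j-1|\ge\delta,\qquad \delta\le A_N\le C,\qquad
|\eps_N|\le CN^{-1/2},\qquad \delta\le N^{-1/4}\eta_N\le C .
\end{equation}
Define
\[
F_N(z)=e^{-NA_N(z-1)}\,z^N\prod_{j=1}^n\frac{1-\ell_j}{1-\ell_jz}\, ,\qquad
f_N(z)=-A_N(z-1)+\log z-\frac1N\sum_{j=1}^n\log\frac{1-\ell_jz}{1-\ell_j}\, ,
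\]
with principal logarithms. The function $f_N$ is holomorphic off the real axis and near $1$, and $F_N=e^{Nf_N}$. Its real part $\frac1N\log|F_N|$ is invariant under conjugation and extends continuously to $\C\setminus\{0,\ell_1^{-1},\dots,\ell_n^{-1}\}$. Since $f_N'(z)=\fc_N\big(g_N(\fc_Nz)-\fa_N\big)$, we have
\begin{equation}
\label{jets}
f_N(1)=f_N'(1)=f_N^{(3)}(1)=0,\qquad f_N''(1)=\eps_N,\qquad f_N^{(4)}(1)=6\,\eta_N^4/N .
\end{equation}
Replacing $(z,w)$ by $(\fc_Nz,\fc_Nw)$ in \eqref{KN} gives
\begin{equation}
\label{Ktilde}
\widetilde\K_N(x,y)=\frac{\eta_N}{(2i\pi)^2}\oint_\Theta\dd w\oint_\Gamma\dd z\,
\frac{e^{-\eta_Nx(z-1)+\eta_Ny(w-1)}}{w-z}\,\frac{F_N(z)}{F_N(w)}\, ,
\end{equation}
where $\Gamma$ now surrounds the points $1/\ell_j$.

\subsection{Step 1: The local limit}

By \eqref{basic}, the functions $f_N$ are holomorphic and uniformly bounded on a fixed disc centred at $1$. Moreover, $N\eps_N/\eta_N^2=\sqrt N\,g_N'(\fc_N)\,\sigma_N^2\to-\tau$. Taylor's formula and \eqref{jets} therefore give, locally uniformly in $u\in\C$,
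\begin{equation}
\label{local}
Nf_N\Big(1+\frac u{\eta_N}\Big)=\frac{N\eps_N}{\eta_N^2}\,\frac{u^2}2+\frac{u^4}4+\mathcal O(N^{-1/4})
\xrightarrow[N\to\infty]{}P(u).
\end{equation}

\subsection{Step 2: Explicit contours}

For $s\ne0$, let
\[
\vartheta(s)=\arccos\frac{s}{\sinh s}\in\Big(0,\frac\pi2\Big),
\]
and set $\vartheta(0)=0$. From $2\sin^2(\vartheta/2)=1-s/\sinh s=s^2/6+\cdots$, we see that $\vartheta$ is smooth on each of $(-\infty,0]$ and $[0,\infty)$, and that $\vartheta(s)\sim|s|/\sqrt3$ as $s\to0$.

If $r>0$ is small enough or large enough, then $|1-\ell_jr|\ge1/2$ for all $j$, so that $\re f_N(r)\le-A_N(r-1)+\log r+C$ with $C$ independent of $r$. This bound tends to $-\infty$ as $r\to0$ and as $r\to\infty$, uniformly in $N$. We can thus fix $L>0$, independent of $N$, such that
\begin{equation}
\label{L}
e^{-L}<\ell_j^{-1}<e^L\quad\text{for all }j,\qquad\text{and}\qquad \re f_N(e^{\pm L})\le-1 .
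\end{equation}
Constants may depend on $L$ from now on.

The contour for $w$ will be the unit circle $\T$. The contour for $z$ will be $\Upsilon=\Upsilon^+\cup\Upsilon^-$, where $\Upsilon^\pm$ is the boundary of the domain
\[
U^\pm=\big\{e^{s+i\theta}:\ 0<\pm s<L,\ \ |\theta|<\vartheta(s)\big\};
\]
see Figure \ref{fig}. Each $\Upsilon^\pm$ is a piecewise smooth Jordan curve, made of two \emph{sides} $|\theta|=\vartheta(s)$ and of an \emph{arc} of the circle $|z|=e^{\pm L}$. The sides leave the point $1$ at an angle $\pi/6$ to the real axis. Every pole $1/\ell_j$ lies in $U^+\cup U^-$, and the closures of $U^\pm$ meet $\T$ only at $1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\draw[gray] (-1.4,0)--(3.8,0);
\draw[dashed,thick] (0,0) circle (1);
\foreach \e in {1,-1}{
\begin{scope}[yscale=\e]
\draw[thick] plot[smooth] coordinates {(1,0) (1.271,0.184) (1.582,0.464) (1.931,0.868) (2.313,1.428) (2.639,2.014)};
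\draw[thick] plot[smooth] coordinates {(1,0) (0.771,0.112) (0.582,0.171) (0.431,0.194) (0.313,0.193) (0.239,0.183)};
\end{scope}}
\draw[thick] (-37.35:3.320) arc (-37.35:37.35:3.320);
\draw[thick] (-37.35:0.301) arc (-37.35:37.35:0.301);
\foreach \p in {0.42,0.52,0.65,1.6,1.9,2.1,2.8}{\fill (\p,0) circle (0.025);}
\draw (0,-0.04)--(0,0.04);
\node[below] at (-0.05,0) {$0$};
\node[below] at (1.1,-0.1) {$1$};
\node at (-0.9,0.9) {$\T$};
\node at (0.45,0.42) {$\Upsilon^-$};
\node at (1.95,1.4) {$\Upsilon^+$};
\end{tikzpicture}
\caption{The contours $\Upsilon^\pm$ and $\T$. The dots are the poles $1/\ell_j$.}
\label{fig}
\end{figure}

For $z=e^{s+i\theta}\in\Upsilon$ we have $|\theta|\le C|s|$, and hence $|z-1|\le C|s|\le C\,\big||z|-1\big|$. If $w\in\T$, it follows that $|z-1|\le C|z-w|$, and by the triangle inequality
\begin{equation}
\label{sep}
|z-w|\ge\delta\big(|z-1|+|w-1|\big),\qquad z\in\Upsilon,\ w\in\T .
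\end{equation}

The following bounds are the heart of the proof.

\begin{proposition}
\label{prop:bounds}
For all $z\in\Upsilon$ and $w\in\T$,
\begin{align}
\re f_N(z)&\le C|\eps_N|\,|z-1|^2-\delta|z-1|^4,\label{zbound}\\
-\re f_N(w)&\le C|\eps_N|\,|w-1|^2-\delta|w-1|^4.\label{wbound}
\end{align}
\end{proposition}

\begin{proof}
By symmetry it suffices to work in the upper half-plane.

\smallskip
\emph{An identity for $f_N'$.} With $\zeta=1-1/z$ and $\ell\ne1$, one checks that
\[
\frac{\ell}{1-\ell z}=\frac\ell{1-\ell}+\Big(\frac{\ell}{1-\ell}\Big)^2\Big(\zeta+\zeta^2\,\frac z{1-\ell z}\Big).
\]
Insert this into $f_N'(z)=-A_N+1-\zeta+\frac1N\sum_j\ell_j/(1-\ell_jz)$. The constant term is $f_N'(1)=0$ and the coefficient of $\zeta$ is $f_N''(1)=\eps_N$, so
\[
f_N'(z)=\eps_N\,\zeta+\zeta^2H_N(z),\qquad
H_N(z)=\frac1N\sum_{j=1}^n\Big(\frac{\ell_j}{1-\ell_j}\Big)^2\frac z{1-\ell_jz}\, .
\]
Since $\im\frac z{1-\ell z}=\frac{\im z}{|1-\ell z|^2}$ and $n/N\to\gamma>0$, we get from \eqref{basic} that
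\begin{equation}
\label{herglotz}
\im H_N(z)\ge\delta\im z,\qquad z\in\C_+,\ |z|\le e^L .
\end{equation}
Now set
\[
h_N(z)=f_N(z)-\eps_N(z-1-\log z),\qquad \Phi(z)=z-\frac1z-2\log z .
\]
Then $h_N(1)=0$ and $\Phi'=\zeta^2$, so that $h_N'=\Phi'H_N$. Therefore, along any smooth path $z(t)$ in $\C_+$ on which $\re\Phi=0$,
\begin{equation}
\label{key}
\frac{\dd}{\dd t}\re h_N(z(t))=-\im H_N(z(t))\cdot\frac{\dd}{\dd t}\im\Phi(z(t)).
\end{equation}
We have $\Phi(e^\xi)=2(\sinh\xi-\xi)$, and thus $\re\Phi(e^{s+i\theta})=2(\sinh s\cos\theta-s)$. This vanishes on $\T$ and on the sides of $\Upsilon$, so \eqref{key} applies to both. On the annulus $e^{-L}\le|z|\le e^L$ we also have $|\re(z-1-\log z)|\le C|z-1|^2$. On $\T$ and on the sides, it is therefore enough to prove the quartic bounds for $h_N$.

\smallskip
\emph{The circle.} For $0<t<\pi$ we have $\im\Phi(e^{it})=2(\sin t-t)$. By \eqref{herglotz} and \eqref{key},
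\[
\frac{\dd}{\dd t}\re h_N(e^{it})\ge2\delta\,(1-\cos t)\sin t .
\]
Hence $\re h_N(e^{it})\ge\delta(1-\cos t)^2=\frac\delta4|e^{it}-1|^4$, which proves \eqref{wbound}.

\smallskip
\emph{The sides.} Let $z(s)=e^{\xi}$ with $\xi=s+i\vartheta(s)$ and $0<|s|\le L$. The derivative of $\Phi(z(s))$ is purely imaginary, say
\[
2(\cosh\xi-1)(1+i\vartheta')=iY,\qquad Y=\frac{\dd}{\dd s}\im\Phi(z(s)).
\]
Dividing by $1+i\vartheta'$ and taking imaginary parts gives $Y=2(1+\vartheta'^2)\sinh s\,\sin\vartheta$. Since $\im z(s)=e^s\sin\vartheta$ and $\sin^2\vartheta=1-(s/\sinh s)^2\ge\delta s^2$, it follows from \eqref{herglotz} and \eqref{key} that
\[
\sign(s)\,\frac{\dd}{\dd s}\re h_N(z(s))\le-\delta\,|\sinh s|\sin^2\vartheta\le-\delta|s|^3 .
\]
Integrating from $0$, we obtain $\re h_N(z(s))\le-\delta s^4\le-\delta|z(s)-1|^4$. This proves \eqref{zbound} on the sides.

\smallskip
\emph{The arcs.} For $r=e^{\pm L}$, the quantity
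\[
\re f_N(re^{i\theta})=\text{const}-A_Nr\cos\theta-\frac1{2N}\sum_{j=1}^n\log\big(1+\ell_j^2r^2-2\ell_jr\cos\theta\big)
\]
is a convex function of $\cos\theta$. Its maximum over $0\le\theta\le\vartheta(L)$ is thus attained at an endpoint. At $\theta=0$ the value is at most $-1$ by \eqref{L}. At $\theta=\vartheta(L)$ it is at most $C|\eps_N|-\delta$ by the previous case. As $\eps_N\to0$, we get $\re f_N\le-\delta$ on the arcs, and \eqref{zbound} holds there too.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first move the contours in \eqref{Ktilde}. Let $S$ be the sum of the principal parts of the meromorphic function $G(z)=e^{-\eta_Nx(z-1)}F_N(z)$. By the residue theorem,
\[
\frac1{2i\pi}\oint_\Gamma\frac{G(z)}{w-z}\,\dd z=S(w)
\]
for any contour $\Gamma$ that surrounds the poles $1/\ell_j$ and leaves $w$ outside. The poles of $S$ are cancelled by the zeros of $1/F_N$, so $S/F_N$ is holomorphic on $\C\setminus\{0\}$, and we may replace $\Theta$ by $\T$. For each $w\in\T\setminus\{1\}$, we may then compute $S(w)$ with $\Gamma=\Upsilon$. Substituting $z=1+u/\eta_N$ and $w=1+v/\eta_N$, we arrive at
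\begin{equation}
\label{scaled}
\widetilde\K_N(x,y)=\frac1{(2i\pi)^2}\oint_{\eta_N(\T-1)}\dd v\oint_{\eta_N(\Upsilon-1)}\dd u\;
\frac{e^{-xu+yv}}{v-u}\,\frac{F_N(1+u/\eta_N)}{F_N(1+v/\eta_N)}\, .
\end{equation}

Parametrize $\Upsilon^\pm$ by arc length, as $z_\pm(t)$ with $|t|\le T_\pm$ and $z_\pm(0)=1$. These are fixed curves which have one-sided tangents at $t=0$ and pass through $1$ only once, so $\delta|t|\le|z_\pm(t)-1|\le|t|$. The contours in \eqref{scaled} are then parametrized at unit speed by
\[
u_N(t)=\eta_N\big(z_\pm(t/\eta_N)-1\big),\quad |t|\le\eta_NT_\pm,\qquad\quad
v_N(t')=\eta_N\big(e^{it'/\eta_N}-1\big),\quad |t'|\le\eta_N\pi ,
\]
and $\delta|t|\le|u_N(t)|\le|t|$, $\delta|t'|\le|v_N(t')|\le|t'|$. We extend the integrand by zero to $(t,t')\in\R^2$. By \eqref{basic}, \eqref{sep} and Proposition \ref{prop:bounds}, its modulus is at most
\[
\frac{C}{\sqrt{|t\,t'|}}\,\exp\Big(C\big(t^2+t'^2\big)-\delta\big(t^4+t'^4\big)\Big),
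\]
which is integrable on $\R^2$ and does not depend on $N$, $x$ or $y$.

Fix $t,t'\ne0$ and let $N\to\infty$. Then $v_N(t')\to it'$ and $u_N(t)\to\pm|t|\,e^{-i\sign(t)\pi/6}$, and the derivatives of $u_N$ and $v_N$ converge to those of their limits. The limiting $u$-contour $\Sigma_*$ consists of the broken line from $e^{i\pi/6}\infty$ through $0$ to $e^{-i\pi/6}\infty$, and of its image under $u\mapsto-u$. By \eqref{local}, the integrand converges at $(t,t')$, uniformly in $x,y$. Dominated convergence, applied to the supremum over $x,y$ of the difference of the integrands, gives
\[
\widetilde\K_N(x,y)\xrightarrow[N\to\infty]{}\frac1{(2i\pi)^2}\int_{-i\infty}^{i\infty}\dd v\int_{\Sigma_*}\dd u\,
\frac{e^{-xu+yv+P(u)-P(v)}}{v-u}
\]
uniformly in $x,y$.

Finally, for each $v\in i\R\setminus\{0\}$, Cauchy's theorem lets us replace $\Sigma_*$ by $\Sigma$. Indeed, the pole $u=v$ is not crossed, and $\re u^4\le-|u|^4/2$ when $\pi/6\le|\arg(\pm u)|\le\pi/4$. By \eqref{Pe}, the limit is $\Kpe(-x,-y)=\Kpe(x,y)$.
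\end{proof}

\begin{remark}
The curve $\re\Phi=0$ has six branches at $1$, in the directions $\pi/6+k\pi/3$. None of the four non-vertical ones is a direction of steepest descent for $u^4$. They do lie in the sectors where $\re u^4<0$, and this is all the proof needs. In exchange, the contours depend on the population covariance only through the dilation by $\fc_N$ and the cutoff $L$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBP}
J.~Baik, G.~Ben Arous and S.~P\'ech\'e,
Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices,
\emph{Ann. Probab.} 33 (2005), 1643--1697.

\bibitem{BH}
E.~Br\'ezin and S.~Hikami,
Universal singularity at the closure of a gap in a random matrix theory,
\emph{Phys. Rev. E} 57 (1998), 4140--4149.

\bibitem{CP}
M.~Capitaine and S.~P\'ech\'e,
Fluctuations at the edges of the spectrum of the full rank deformed GUE,
\emph{Probab. Theory Related Fields} 165 (2016), 117--161.

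\bibitem{EK}
N.~El Karoui,
Tracy--Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices,
\emph{Ann. Probab.} 35 (2007), 663--714.

\bibitem{EHR}
L.~Erd\H{o}s, J.~Henheik and V.~Riabov,
Cusp universality for correlated random matrices,
\emph{Comm. Math. Phys.} 406 (2025), article 253.

\bibitem{EKS}
L.~Erd\H{o}s, T.~Kr\"uger and D.~Schr\"oder,
Cusp universality for random matrices I: local law and the complex Hermitian case,
\emph{Comm. Math. Phys.} 378 (2020), 1203--1278.

\bibitem{HHN-edges}
W.~Hachem, A.~Hardy and J.~Najim,
Large complex correlated Wishart matrices: fluctuations and asymptotic independence at the edges,
\emph{Ann. Probab.} 44 (2016), 2264--2348.

\bibitem{HHN}
W.~Hachem, A.~Hardy and J.~Najim,
Large complex correlated Wishart matrices: the Pearcey kernel and expansion at the hard edge,
\emph{Electron. J. Probab.} 21 (2016), 1--36. Statement numbers refer to arXiv:1507.06013.

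\bibitem{MP}
V.~A.~Mar\v cenko and L.~A.~Pastur,
Distribution of eigenvalues for some sets of random matrices,
\emph{Mat. Sb.} 72 (1967), 507--536.

\bibitem{Mo}
M.~Y.~Mo,
Universality in complex Wishart ensembles: the 1 cut case,
arXiv:0812.2863.

\bibitem{NV}
T.~Neuschel and M.~Venker,
Boundary asymptotics of non-intersecting Brownian motions: Pearcey, Airy and a transition,
arXiv:2212.03816.

\bibitem{On}
A.~Onatski,
The Tracy--Widom limit for the largest eigenvalues of singular complex Wishart matrices,
\emph{Ann. Appl. Probab.} 18 (2008), 470--490.

\bibitem{SC}
J.~W.~Silverstein and S.-I.~Choi,
Analysis of the limiting spectral distribution of large dimensional random matrices,
\emph{J. Multivariate Anal.} 54 (1995), 295--309.

\bibitem{TW}
C.~A.~Tracy and H.~Widom,
The Pearcey process,
\emph{Comm. Math. Phys.} 263 (2006), 381--400.

\end{thebibliography}

\end{document}
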